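\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{mt}{Main Theorem}
\newtheorem*{thm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\x}{\mathsf{x}}
\newcommand{\down}{{\downarrow}}

\begin{document}

\title[Fixed-Point Equations for Linear Orders]{All Consequences of a Fixed-Point Equation for Products of Linear Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ervin proved that a linear order $X$ isomorphic to a lexicographic power $X^n$, $n>1$, is isomorphic to $X^2$. We replace $X^n$ by an arbitrary finite product $w$ of $X$ and other orders, and find every isomorphism between products that follows from $X\cong w$. If $w$ ends in $X$, the equation splits into shorter ones. Otherwise it has no consequences beyond those of associativity. The method also shows that a cancellative commutative semigroup can be represented by linear orders if and only if it has no nontrivial subgroup.
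\end{abstract}

\maketitle

\section{Introduction}

Let $(\mathfrak C,\times)$ be a class of structures with an associative product. An isomorphism between two products has formal consequences, valid in any monoid, and one may ask whether it has others in $\mathfrak C$. The best known instance is the cube problem, which asks whether $X\cong X^3$ implies $X\cong X^2$. For Boolean algebras it does not, by a theorem of Hanf \cite{Hanf}. In fact Ketonen \cite{Ketonen} showed that every countable commutative semigroup can be \emph{represented} by countable Boolean algebras, that is, embedded in their semigroup of isomorphism types.

Linear orders under the lexicographic product behave differently. Answering a question of Sierpi\'nski \cite{Sierpinski}, Ervin \cite{Ervin} proved that $X\cong X^n$ implies $X\cong X^2$ for every $n>1$. He also showed that $X\cong A^2X$ does not imply $X\cong AX$, and asked which semigroups can be represented by linear orders. Later he found non-isomorphic orders that divide each other on both sides \cite{Ervin2}, and with Gu he classified the countable solutions of $X\cong AX$ and of $X\cong X^2$ \cite{EG}.

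Each of these equations has the form $X\cong w$, where $w$ is a product of $X$ and other orders. We determine the consequences of every equation of this form. Let $\Sigma$ be a finite alphabet, $\x$ a further letter, and $w$ a nonempty word on $\Sigma\cup\{\x\}$. If $w$ ends in $\x$, write $w=u_0\x u_1\x\cdots u_n\x$, where the $u_i$ are possibly empty words on $\Sigma$, and put
\[
R(w)=\{\,u_0\x=\x,\quad \x u_1\x=\x,\quad\dots,\quad \x u_n\x=\x\,\}.
\]
If $w$ does not end in $\x$, put $R(w)=\{\x=w\}$. Let $M_w$ be the monoid with generators $\Sigma\cup\{\x\}$ and relations $R(w)$. A \emph{solution} of $\x=w$ is an assignment of linear orders to the letters under which $\x$ and $w$ have isomorphic values.

\begin{mt}
Two words have isomorphic values in every solution of $\x=w$ if and only if they are equal in $M_w$. More precisely:
\begin{enumerate}
\item[1.] For all linear orders $X,A_0,\dots,A_n$, we have $X\cong A_0XA_1X\cdots A_nX$ if and only if $X\cong A_0X$ and $X\cong XA_iX$ for $1\le i\le n$.
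\item[2.] For every $w$ there is a solution of $\x=w$ in which words that are distinct in $M_w$ have non-isomorphic values.
\end{enumerate}
\end{mt}

Ervin's theorem is the case of (1) in which every $A_i$ is a point. The Main Theorem also shows exactly how far his conclusion extends. The equation $X\cong w$ forces $X\cong X^2$ if and only if $w$ ends in $\x$ and $u_i=u_0^k$ for some $i\ge1$ and $k\geq 0$ (Corollary \ref{square}). Thus $X\cong AX^2$ and $X\cong AXAX$ force $X\cong X^2$, while $X\cong X^2A$ does not.

We deduce (1) from a result whose hypothesis concerns only the two ends of $X$ (Theorem \ref{ends}). It gives, for instance,
\[
X\cong X^m+Y+X^n\ \Longrightarrow\ X\cong X^2\qquad(m,n\ge 2,\ Y\text{ arbitrary}).
\]
Most of the work goes into (2). The main tool is the first part of the following theorem. The second part answers Ervin's representation question for cancellative commutative semigroups.

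\begin{thm}\leavevmode
\begin{enumerate}
\item[1.] Let $M$ be a right cancellative monoid with no nontrivial units. Suppose that of any two right divisors of an element of $M$, one is a right divisor of the other. Then $M$ can be represented by linear orders. In particular, so can the positive cone of every left-ordered group.
\item[2.] A cancellative commutative semigroup can be represented by linear orders if and only if it has no nontrivial subgroup.
\end{enumerate}
\end{thm}

These appear as Theorems \ref{rep} and \ref{comm}. Neither has a restriction on cardinality.

Three ideas are taken from \cite{Ervin}. They are the cover by intervals of countable cofinality in its Section 4, the use of tail-equivalence in its Theorem 3.5, and the alternating club argument in its Theorem 6.1.

Section 2 fixes terminology and proves two lemmas on uncountable cofinality. Section 3 proves part (1) of the Main Theorem. Part (2) is proved in Section 4 when $w$ ends in $\x$, and in Section 5 when it does not. Section 6 treats commutative semigroups, and Section 7 lists what remains open. We work in ZFC.

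\section{Preliminaries}

\subsection{Terminology}
As in \cite{Ervin}, the product $XY$ results from replacing each point of $X$ by a copy of $Y$, and $X^*$ is the reverse of $X$. An \emph{interval} is a convex subset. We write $Y\preceq Z$ if $Y$ is isomorphic to an interval of $Z$. Note that $Y\preceq AY$ for nonempty $A$, and that $Y\preceq Z$ implies $YA\preceq ZA$. We say that $Z$ \emph{begins with} $Y$ if $Y$ is isomorphic to an initial segment of $Z$, and define \emph{ends with} symmetrically. The initial segment generated by a set $C$ is $\down C$.

We use two classical theorems; see \cite{Rosenstein} or \cite[Section 2]{Ervin}.

\begin{thm}
(Lindenbaum) If $Z$ begins with $Y$ and $Y$ ends with $Z$, then $Y\cong Z$.
\end{thm}

\begin{thm}
(Skolem) Suppose two countable dense orders without endpoints are colored with the same finitely many colors, each occurring densely. Then there is a color-preserving isomorphism between them.
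\end{thm}

\subsection{Cuts of uncountable cofinality}
Let $\kappa$ be an uncountable regular cardinal.

\begin{lemma}\label{club}
Let $I=\sum_{\alpha<\kappa}I_\alpha$ and $J=\sum_{\alpha<\kappa}J_\alpha$, with all summands nonempty. Let $f$ be an isomorphism between nonempty final segments of $I$ and $J$. Then for a club of $\alpha<\kappa$, the map $f$ is defined on $\sum_{\beta\ge\alpha}I_\beta$ and sends it onto $\sum_{\beta\ge\alpha}J_\beta$. For such $\alpha$, it sends a nonempty initial segment of $I_\alpha$ onto an initial segment of $J_\alpha$.
\end{lemma}

\begin{proof}
For large $\alpha$ the two sums lie in the domain and range of $f$. Both $f$ and $f^{-1}$ preserve boundedness above. So for a club of $\alpha$, both maps send points of index less than $\alpha$ to points of index less than $\alpha$. This is the first claim. For the second, take the smaller of $I_\alpha$ and $f^{-1}[J_\alpha]$.
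\end{proof}

A \emph{$\kappa$-system} is a nonempty set $Z$ of functions on a linearly ordered set of fewer than $\kappa$ \emph{coordinates}, with the following properties. Any two members have a first coordinate of difference. They are compared by their entries there, in a linear order that may depend on the coordinate and on the earlier entries. Some coordinates are designated \emph{long}. Given $z\in Z$ and a coordinate $\pi$, consider the entries at $\pi$ of the members that agree with $z$ before $\pi$. If $\pi$ is long, these entries form the ordinal $\kappa$. Otherwise they contain no increasing $\kappa$-sequence.

When $\pi$ is long, the set of members agreeing with $z$ before $\pi$ is a \emph{cone} at $\pi$. It is an interval, and the entry at $\pi$ divides it into $\kappa$ nonempty \emph{children}. The union of the children of index at least $\alpha$ is its \emph{$\alpha$-tail}. If two distinct cones meet, one lies in a child of the other.

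\begin{lemma}\label{cones}
In a $\kappa$-system, $C\mapsto\down C$ is a bijection from the cones onto the initial segments of cofinality $\kappa$.
\end{lemma}

\begin{proof}
The map is injective because a child is bounded in its cone. Let $(z_\xi)_{\xi<\kappa}$ be strictly increasing, and let $\pi(\xi,\eta)$ be the first difference of $z_\xi$ and $z_\eta$. This coordinate can only move earlier as $[\xi,\eta]$ grows. Since there are fewer than $\kappa$ coordinates, $\pi(\xi,\eta)$ has a constant value $\pi_\xi$ for large $\eta$. The monotone sequence $\pi_\xi$ in turn has a constant value $\pi$ for large $\xi$. We can therefore choose a cofinal subsequence whose terms agree before $\pi$ and strictly increase at $\pi$. Then $\pi$ is long, and the subsequence is cofinal in a cone.
\end{proof}

Hence an isomorphism $f$ between $\kappa$-systems induces a bijection $C\mapsto C^f$ between their cones, defined by $f[\down C]=\down C^f$. In general $f[C]\ne C^f$. By Lemma \ref{club}, however, $f$ maps the $\alpha$-tail of $C$ onto the $\alpha$-tail of $C^f$ for a club of $\alpha$.

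\section{Splitting the isomorphism $X\cong A_0XA_1X\cdots A_nX$}

\begin{lemma}\label{match}\leavevmode
\begin{enumerate}
\item[1.] If $Y$ begins with $I$ and $Y\preceq I$, then $I$ begins with $Y$. The same holds with ``ends'' in place of ``begins.''
\item[2.] Suppose $Y$ and $Z$ both begin with $I$ and both end with $F$. If $Y\preceq I$ and $Z\preceq F$, then $Y\cong Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1.) Write $I\cong P+Y+Q$. Then $Y+Q$ begins with $I$, and $I$ ends with $Y+Q$. By Lindenbaum's theorem $I\cong Y+Q$. The other statement is symmetric.

(2.) By (1.), $Z$ begins with $Y$ and $Y$ ends with $Z$.
\end{proof}

\begin{theorem}\label{ends}
Let $A,A',B$ be nonempty orders. If $X$ begins with $AXBX$ and ends with $A'XBX$, then $X\cong XBX$.
\end{theorem}

\begin{proof}
We may assume $|X|\geq2$. Put $W=BX$ and $Z=XW$. Then $X\preceq Z\preceq X$, and so $XW^2\preceq XW\preceq X$. Call an order $Y$ \emph{large} if $X\preceq Y$. Since $Z$ contains two disjoint intervals of type $X$, we can write $X=X_0+X_1$ with both summands large.

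\emph{Step 1: $X$ is a sum of copies of $Z$.} By Lemma \ref{match}, $X_0$ begins with $X$ and $X_1$ ends with $X$. Thus $X\cong AZ+Y+A'Z$ for some $Y$. Choose one of the copies of $Z$ making up $AZ$ and one of those making up $A'Z$, and let $J$ be the least interval containing both. Then $J$ begins and ends with $Z$, and $J\preceq X\preceq Z$. So $J\cong Z$ by Lemma \ref{match}. It follows that $X\cong EZ=EXW$ for some order $E$.

\emph{Step 2: a partition of $X$.} Substituting $EXW$ for the middle factor repeatedly gives isomorphisms $X\cong E^kXW^k$. The $k$th of these partitions $X$ into intervals of type $W^k$. Each interval of the next partition is a $W$-indexed sum of intervals of this one. For $x\in X$, let $L_k(x)$ be the interval of the $k$th partition that contains $x$. The intervals $L=\bigcup_kL_k(x)$ again partition $X$.

If $W$ has no maximum, each $L_k(x)$ is strictly bounded above in $L_{k+1}(x)$, so $L$ has cofinality $\omega$. If $W$ has a maximum, then so does each $L_k(x)$. Thus either $L$ has cofinality $\omega$, or both $L$ and $W$ have a maximum. The symmetric statement holds on the left.

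\emph{Step 3: $LW\cong LW^2$ for each such $L$.} Both orders are isomorphic to intervals of $X$. By Lemma \ref{match} and symmetry, it is enough to find a large order with which both end. If $L$ and $W$ have maxima, then so do $B$ and $X$, and both $LW$ and $LW^2$ end with $X$.

Otherwise each of $LW$ and $LW^2$ contains a cofinal $\omega$-sequence of disjoint intervals of type $X$. Cut each of these intervals between $X_0$ and $X_1$. The piece between two consecutive cuts begins with $X_1$, ends with $X_0$, and is isomorphic to an interval of $X$. By Lemma \ref{match}, all these pieces have one and the same type $V$. So $LW$ and $LW^2$ both end with the large order $\omega V$.

Summing over the intervals $L$ gives $XW\cong XW^2$. Therefore
\[
X\cong EXW\cong EXW^2\cong XW.\qedhere
\]
\end{proof}

\begin{proof}[Proof of part (1) of the Main Theorem]
The backward direction is immediate, as is the case $X=\emptyset$. Suppose $X\cong A_0XA_1X\cdots A_nX$ is nonempty and $n\geq1$. Then $X$ is a sum of copies of $XA_nX$, so $XA_nX\cong X$ by Theorem \ref{ends}. Hence $X\cong A_0X\cdots A_{n-1}X$, and we finish by induction.
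\end{proof}

\section{Constructing solutions when $w$ ends in $\x$}

Let $w=u_0\x u_1\x\cdots u_n\x$. Call a word on $\Sigma$ \emph{reduced} if it does not end in $u_0$; if $u_0$ is empty, all words count as reduced. Deleting final copies of $u_0$ from $u_1,\dots,u_n$ does not change $M_w$, so we assume these words are reduced. A shortest representative of an element of $M_w$ is then \emph{normal}, meaning that it has the form
\begin{equation}\label{normal}
v_0\x v_1\x\cdots v_{m-1}\x v_m\qquad(m\ge0),
\end{equation}
where the $v_j$ are words on $\Sigma$, $v_j$ is reduced for $j<m$, and $v_j\notin\{u_1,\dots,u_n\}$ for $0<j<m$.

We shall find orders satisfying $R(w)$ for which distinct normal words have non-isomorphic values. If $u_0$ is empty, we add a new letter to $\Sigma$ and use it as $u_0$. This adds a relation and leaves the old normal words normal. So assume $u_0$ is nonempty.

Choose distinct uncountable regular cardinals $\kappa_a$ for $a\in\Sigma$. Let $A_a=\kappa_a^*+\kappa_a$, and let $A_v$ be the value of a word $v$ on $\Sigma$. Put $U=A_{u_0}$. Two sequences in the lexicographic power $U^\omega$ are \emph{tail-equivalent} if they become equal after a finite initial sequence is deleted from each. Assign distinct infinite regular cardinals to the equivalence classes. Let $H$ result from replacing each point of $U^\omega$ by the cardinal assigned to its class. Concatenation gives $UH\cong H$.

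We give the order $A_v$ the \emph{label} $(v,0)$. For reduced $v$ and nonempty $Z$, we give $A_vHZ$ the label $(v,1)$.

\begin{lemma}\label{labels}
Let $F,F'$ be labeled orders. If there is an isomorphism $f$ between nonempty initial segments of $F$ and $F'$, or between nonempty final segments, then their labels are equal.
\end{lemma}

\begin{proof}
The \emph{spelling} of $A_v$ is $v$, and that of $A_vHZ$ is $vu_0u_0\cdots$. Thus $F$ is a sum of nonempty orders, indexed by the lexicographic product of the $A_a$ along its spelling. Let $F_r$ be the interval of points whose index begins with the sequence $r$, and define $F'_r$ likewise.

We choose sequences $r_0\subset r_1\subset\cdots$, with $r_i$ of length $i$. At stage $i$ the spellings will agree in their first $i$ places, and $f$ will map a nonempty segment $J_i$ of $F_{r_i}$ onto a segment $J'_i$ of $F'_{r_i}$, both initial or both final. Suppose they are final; the other case is symmetric.

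If the spelling of $F$ has length $i$, then $J_i$ is a point. Otherwise $J_i$ has cofinality $\kappa_a$, where $a$ is the next letter. The same holds for $F'$. So either both spellings stop and we are done, or they have the same next letter $a$. In that case choose $\alpha<\kappa_a$ by Lemma \ref{club}, different from all ordinals chosen earlier, and put $r_{i+1}=r_i\alpha$. The lemma supplies initial segments $J_{i+1}$ and $J_{i+1}'$. It also gives $F_{r_{i+1}}\subseteq J_i$ and $F'_{r_{i+1}}\subseteq J'_i$.

Suppose the process never stops. Then the labels are $(v,1)$ and $(v',1)$, with $vu_0u_0\cdots=v'u_0u_0\cdots$. For $z=\bigcup r_i$, the map $f$ sends $F_z=\bigcap J_i$ onto $F'_z=\bigcap J'_i$, so these intervals have equal cofinality. Hence deleting $|v|$ entries from $z$ and deleting $|v'|$ entries produce tail-equivalent points of $U^\omega$. As the entries of $z$ are distinct, $|v|\equiv|v'|\pmod{|u_0|}$. So one of $v,v'$ is the other followed by a power of $u_0$. Both are reduced, so $v=v'$.
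\end{proof}

\begin{theorem}\label{casex}
Part (2) of the Main Theorem holds when $w$ ends in $\x$.
\end{theorem}

\begin{proof}
Let $\kappa$ be a regular cardinal greater than $|H|$ and all $\kappa_a$. For $1\le i\le n$, put $B_i=\kappa A_{u_i}H$ and fix a base point in $B_i$. Color $\mathbb Q$ with $1,\dots,n$ so that each color is dense. Let $Y$ be the lexicographically ordered set of functions on $\mathbb Q$ that take values in $B_i$ at points of color $i$, and take the base value at all but finitely many points. If $n=0$, let $Y$ be a point. Cutting $\mathbb Q$ at a point of color $i$ and applying Skolem's theorem gives $YB_iY\cong Y$. Put $X=HY\kappa$. Then $UX\cong X$ and $XA_{u_i}X\cong HYB_iY\kappa\cong X$, so $R(w)$ holds.

The value of a normal word \eqref{normal} has label $(v_0,0)$ if $m=0$, and $(v_0,1)$ otherwise. By Lemma \ref{labels}, its order type determines $v_0$ and whether $m=0$. For $m>0$ the value is
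\[
A_{v_0}H\,Y\,(\kappa A_{v_1}H)\,Y\cdots(\kappa A_{v_{m-1}}H)\,Y\,(\kappa A_{v_m}).
\]
This is a $\kappa$-system whose long coordinates are the factors $\kappa$, including those inside the copies of $Y$. Each cone has the form $\kappa F$ with $F$ labeled. By Lemmas \ref{club} and \ref{labels}, if $f$ is an isomorphism between two such values, then $C$ and $C^f$ have the same label.

The cones at coordinates inside a copy of $Y$ have labels $(u_i,1)$ with $i\geq1$. By normality, the cones at the $m$ displayed factors $\kappa$ do not. Let $\mathcal E_j$ be the set of segments $\down C$ for $C$ a cone at the $j$th displayed factor. Then isomorphisms preserve $\mathcal E_1\cup\dots\cup\mathcal E_m$.

Within a cone $C$, the cones at any later long coordinate are bounded and cover $C$. A cone at the same or an earlier coordinate contains $C$ or misses it. So $\mathcal E_j$ consists of those members of $\mathcal E_1\cup\dots\cup\mathcal E_j$ that are not unions of strictly smaller members. The order type therefore determines $\mathcal E_m,\mathcal E_{m-1},\dots,\mathcal E_1$ in turn. Hence it determines $m$ and, through the labels, $v_1,\dots,v_m$.
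\end{proof}

\section{Constructing solutions when $w$ does not end in $\x$}

In a monoid $M$, write $u\le v$ if $v\in Mu$. Call $M$ \emph{linear} if it is right cancellative, $ab=1$ implies $a=b=1$, and any two elements below a common element are comparable. The relation $\le$ is then a partial order. The cone $\{g:g\ge1\}$ of a left-ordered group is linear, since one of $uv^{-1}$ and $vu^{-1}$ belongs to it.

\begin{theorem}\label{rep}
For every linear monoid $M$ there are pairwise non-isomorphic orders $X_s$, $s\in M$, such that $X_1$ is a point and $X_sX_t\cong X_{st}$.
\end{theorem}

The points of $X_s$ will be functions on a chain built from the right divisors of $s$, read from the top down. We arrange that the values just below each limit cut encode the values just above it. Agreement between a point and its image under an isomorphism then propagates upward across limits. This will substitute for induction, which is unavailable because the chain need not be well-founded.

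\subsection{Heights and templates}
Fix a linear monoid $M$. Put $\mu=|M|+\aleph_0$ and $\kappa=(2^\mu)^+$, so that $\kappa^\mu=\kappa$.

A \emph{height} is a pair $(u,i)\in M\times\omega$. Put $(u,i)<(v,j)$ if $u<v$, or if $u=v$ and $i<j$. For $s\in M$, let $P(s)$ be the chain
\[
P(s)=\{p:(1,0)<p\le(s,0)\}.
\]
Write $(u,i)t=(ut,i)$. Every right divisor of $st$ is comparable with $t$, and $ut\le st$ if and only if $u\le s$. So $P(st)$ consists of $P(t)$, with the copy $P(s)t$ of $P(s)$ above it.

A \emph{shift} is a map of the form $(au,i)\mapsto(av,i)$, for fixed $u,v\in M$. By right cancellation, it is a well-defined order isomorphism between the upward closed sets $Mu\times\omega$ and $Mv\times\omega$. A shift that sends $(b,i)$ to $(c,i)$ sends every $(ab,j)$ to $(ac,j)$. Consequently,
\begin{equation}\label{shift}
\text{two shifts that agree at $p$ agree at every height above $p$.}
\end{equation}

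A \emph{limit} of $P(s)$ is a nonempty lower set $\Gamma\subseteq P(s)$ with no greatest element. A \emph{neighborhood} of $\Gamma$ is an interval $[p,q]$ with $p\in\Gamma$ and $q\in P(s)\setminus\Gamma$.

A \emph{template} is a triple $g=(t,\Delta,\beta)$, where $t\in M$, $\Delta$ is a lower set of $P(t)$, and $\beta:P(t)\setminus\Delta\to\kappa$. There are at most $\kappa$ pairs consisting of a template and a height. Fix an injection $(g,p)\mapsto\langle g,p\rangle$ of these pairs into $\kappa$. Extend $\beta$ to $\hat g:P(t)\to\kappa$ by putting $\hat g(p)=\langle g,p\rangle$ for $p\in\Delta$.

\begin{definition}\label{regular}
A function $y$ is \emph{regular} at a limit $\Gamma$ of $P(s)$ if there are a template $g=(t,\Delta,\beta)$, a limit $\Gamma_0\subseteq\Delta$ of $P(t)$, a neighborhood $N$ of $\Gamma_0$, and a shift $\tau$ mapping $N$ into $P(s)$, such that for all $r\in N$,
\[
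y(\tau r)=\hat g(r)\qquad\text{and}\qquad \tau r\in\Gamma\iff r\in\Gamma_0 .
\]
Let $X_s$ be the set of functions $P(s)\to\kappa$ that are regular at every limit.
\end{definition}

The neighborhood $N$ may always be shrunk, so regularity is a local condition.

\begin{lemma}\label{extend}
Let $\Delta$ be a lower set of $P(s)$. If $\beta:P(s)\setminus\Delta\to\kappa$ is regular at every limit $\Gamma\supsetneq\Delta$, then $\beta$ extends to a member of $X_s$.
\end{lemma}

\begin{proof}
Take $\hat g$ for $g=(s,\Delta,\beta)$. The identity shift witnesses regularity at the limits contained in $\Delta$.
\end{proof}

\begin{lemma}\label{agree}
Let $\Gamma$ be a limit of both $P(s)$ and $P(t)$. If $y\in X_s$ and $y'\in X_t$ agree on a cofinal subset of $\Gamma$, then they agree on a neighborhood of $\Gamma$ contained in $P(s)\cap P(t)$.
\end{lemma}

\begin{proof}
Let $g,N,\tau$ and $g',N',\tau'$ witness regularity at $\Gamma$. Choose $r\in\Gamma\cap\tau[N]\cap\tau'[N']$ with $y(r)=y'(r)$. Then $\langle g,\tau^{-1}r\rangle=\langle g',\tau'^{-1}r\rangle$. So $g=g'$, and $\tau^{-1}r=\tau'^{-1}r$; call this height $r_0$. Now $N$ and $N'$ lie in the same chain. Let $q$ be the smaller of their top points. By \eqref{shift}, $\tau$ and $\tau'$ agree on $[r_0,q]$. Thus $y$ and $y'$ agree on $[r,\tau q]$, and $\tau q\notin\Gamma$.
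\end{proof}

\subsection{Ordering $X_s$}
Two functions have the same \emph{germ} at a limit $\Gamma$ if they agree on a nonempty final segment of $\Gamma$. We order the germs of regular functions by an ultrafilter, a device familiar from the ordering of groups of germs.

In the notation of Definition \ref{regular}, the germ of $y$ determines $g$, $\Gamma_0$, and the values of $\tau$ on a final segment of $\Gamma_0$. Conversely these data determine the germ. Fix a reverse well-ordering of all pairs $(g,\Gamma_0)$. For each $\Gamma_0$, fix an ultrafilter on $\Gamma_0$ containing its nonempty final segments. Compare two germs at $\Gamma$ first by their pairs. If the pairs are equal, let the germ with shift $\tau$ precede the germ with shift $\tau'$ when $\{r:\tau r<\tau'r\}$ belongs to the ultrafilter. By \eqref{shift} this is a linear order. It has no increasing $\kappa$-sequence, since there are at most $\mu$ shifts.

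Use the nonempty lower sets of $P(s)$ as coordinates, with larger sets coming first. There are at most $2^\mu$ of them. At a limit, the entry of $y$ is its germ. At the lower set with greatest element $p$, the entry is $y(p)$. These latter coordinates are long, and we speak of cones \emph{of height $p$}. Distinct members of $X_s$ have a first difference, namely the lower set generated by the heights at which they differ.

By Lemma \ref{extend}, $X_s$ is nonempty. The lemma also lets us keep the values of a member above $p$ and prescribe any value at $p$. Indeed, every limit containing $p$ has a neighborhood strictly above $p$. So $X_s$ is a $\kappa$-system.

\begin{lemma}\label{product}
$X_sX_t\cong X_{st}$.
\end{lemma}

\begin{proof}
Send $(y,y')$ to the function $z$ with $z(pt)=y(p)$ for $p\in P(s)$, and $z=y'$ on $P(t)$. The limits of $P(st)$ are those of $P(t)$, together with the sets $P(t)\cup\Gamma t$ for $\Gamma$ a limit of $P(s)$. The former have neighborhoods in $P(t)$, and the latter in $P(s)t$. On a given interval $N$, the shifts into $P(s)t$ are exactly the shifts into $P(s)$ followed by $p\mapsto pt$. So $z$ is regular at every limit if and only if $y$ and $y'$ are. Since $p\mapsto pt$ is increasing, it respects the ordering of germs. Our map is therefore an order-preserving bijection.
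\end{proof}

\subsection{Distinguishing the orders $X_s$}
Fix an isomorphism $f:X_s\to X_t$. Call a cone $C$ \emph{wrong} if $C$ and $C^f$ have different heights.

Let $\Gamma$ be a lower set of $P(s)$. A nonempty interval $I$ is a \emph{$\Gamma$-block} if every cone $C$ meeting $I$ satisfies the following. If the height of $C$ is in $\Gamma$, then $C$ is a non-cofinal subset of $I$, and we call it an \emph{inner cone} of $I$. Otherwise $C\supseteq I$. For example, a tail of a cone of height $p$ is a block for $\Gamma=\{q\in P(s):q<p\}$.

A cone $C$ is inner exactly when $\down C$ meets $I$ without containing it. So if $f$ maps one block onto another, then $C\mapsto C^f$ is a bijection between their inner cones.

\begin{lemma}\label{block}
Suppose $f$ maps a $\Gamma$-block $I$ onto a $\Gamma'$-block, and no inner cone of $I$ is wrong. Then $\Gamma=\Gamma'$, and $f[C]=C^f$ for every inner cone $C$. If $\Gamma$ is a limit, then each $y\in I$ agrees with $f(y)$ on a neighborhood of $\Gamma$ contained in $P(s)\cap P(t)$.
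\end{lemma}

\begin{proof}
The sets $\Gamma$ and $\Gamma'$ consist of the heights of the inner cones, so they are equal. For $p\in\Gamma$, two points of $I$ lie in the same cone of height $p$ if and only if no segment $\down C$, with $C$ inner of height $p$, separates them. Hence $f[C]=C^f$ for inner $C$.

If $(u,i)\in\Gamma$ and $i\ge2$, the children of a cone of height $(u,i)$ are cones of height $(u,i-1)$. So $f$ maps children onto children. It preserves their indices, because $\kappa$ has no nontrivial automorphism. Thus $y$ and $f(y)$ agree at all such heights. When $\Gamma$ is a limit these heights are cofinal in it, and Lemma \ref{agree} applies.
\end{proof}

\begin{lemma}\label{step}
If $C$ is wrong and $f$ maps a tail $I$ of $C$ onto a tail of $C^f$, then $I$ has a wrong inner cone.
\end{lemma}

\begin{proof}
Suppose not, and let $p,p'$ be the heights of $C,C^f$. By Lemma \ref{block}, the same set $\Gamma$ lies below $p$ in $P(s)$ and below $p'$ in $P(t)$. If $\Gamma$ is empty, then $p=p'=(1,1)$. If $\Gamma$ has greatest element $(u,i)$, then $p=p'=(u,i+1)$. If $\Gamma$ is a limit, the lemma gives a neighborhood $N$ common to both chains, and $p=\min(N\setminus\Gamma)=p'$. In each case $C$ is not wrong.
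\end{proof}

\begin{lemma}\label{nowrong}
No cone is wrong.
\end{lemma}

\begin{proof}
Suppose $C_0$ is wrong. We build a decreasing transfinite sequence of wrong cones $C_\xi$. Let $p_\xi$ and $p'_\xi$ be the heights of $C_\xi$ and $C_\xi^f$. Given $C_\xi$, choose $\alpha_\xi<\kappa$ so that $f$ maps the $\alpha_\xi$-tail $I_\xi$ of $C_\xi$ onto the $\alpha_\xi$-tail of $C_\xi^f$. Take $\alpha_\xi$ greater than all the common values of the members of $C_\xi$ above $p_\xi$, and of the members of $C_\xi^f$ above $p_\xi'$. By Lemma \ref{step}, choose a wrong inner cone $C_{\xi+1}$ of $I_\xi$. Both $p_\xi$ and $p'_\xi$ strictly decrease.

At a limit ordinal $\lambda$, put
\[
I=\bigcap_{\xi<\lambda}C_\xi=\bigcap_{\xi<\lambda}I_\xi,\qquad
\Gamma=\{q\in P(s):q<p_\xi\text{ for all }\xi<\lambda\}.
\]
The set $\Gamma$ contains $(1,1)$ and is closed under $(u,i)\mapsto(u,i+1)$, so it is a limit. The common values of the cones $C_\xi$ define a function on $P(s)\setminus\Gamma$. It is regular at each limit properly containing $\Gamma$, since such a limit has a neighborhood above some $p_\xi$. By Lemma \ref{extend}, $I$ is nonempty.

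A cone meeting $I$ whose height is outside $\Gamma$ contains some $C_\xi$. One whose height is in $\Gamma$ lies in $I$, and is not cofinal because $\Gamma$ has no greatest element. So $I$ is a $\Gamma$-block. Likewise $f[I]=\bigcap C_\xi^f$ is a $\Gamma'$-block, where $\Gamma'$ is defined from the $p'_\xi$. If $I$ has a wrong inner cone, call it $C_\lambda$ and continue.

Since there are at most $\mu$ heights, the construction stops at some limit $\lambda$. Take $y\in I$ and put $y'=f(y)$. By Lemma \ref{block}, $\Gamma=\Gamma'$, and $y,y'$ agree on a common neighborhood $N$ of $\Gamma$. For large $\xi<\lambda$, both $p_\xi$ and $p_\xi'$ lie in $N$, so they are comparable. If $p_\xi<p'_\xi$, then
\[
y(p'_\xi)<\alpha_\xi\le y'(p'_\xi),
\]
contradicting agreement on $N$. The case $p'_\xi<p_\xi$ is symmetric. Hence $p_\xi=p'_\xi$, although $C_\xi$ is wrong.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rep}]
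The order $X_1$ is a point, and for $s\ne1$ the whole of $X_s$ is a cone of height $(s,0)$. So $X_s\cong X_t$ implies $s=t$, by Lemma \ref{nowrong}. Lemma \ref{product} gives the rest.
\end{proof}

\subsection{Completing the proof of the Main Theorem}
By Theorems \ref{casex} and \ref{rep}, only the following lemma is still needed. Right cancellation here is a case of a theorem of Adian \cite{Adian}, but the direct proof is short.

\begin{lemma}
If $w$ does not end in $\x$, then $M_w$ is linear.
\end{lemma}

\begin{proof}
An \emph{expansion} of a word is the result of replacing an occurrence of $\x$ by $w$, finitely many times in succession. Replacements at different occurrences commute. Hence two words are equal in $M_w$ if and only if they have a common expansion. In particular, only the empty word represents $1$. If $pu=qv$ in $M_w$, then $p'u'$ and $q'v'$ are the same word for some expansions $p',u',q',v'$ of $p,u,q,v$. One of $u',v'$ is a suffix of the other, so $u$ and $v$ are comparable.

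Taking $u=v$, we see that right cancellation follows from this claim: if $u',u''$ are expansions of one word $u$, and one is a suffix of the other, then $u'=u''$. We induct on $|u'|$, the empty case being trivial. If the last letter of $u$ is an $\x$ that is replaced in one expansion, then it is replaced in both, since $u'$ and $u''$ have the same last letter and $w$ does not end in $\x$. We may then make this replacement in $u$ itself. So we may assume the last letter of $u$ is replaced in neither. Delete it from all three words and apply the induction hypothesis.
\end{proof}

\begin{corollary}\label{square}
Every solution of $\x=w$ satisfies $X\cong X^2$ if and only if $w=u_0\x u_1\x\cdots u_n\x$ and $u_i=u_0^k$ for some $i\ge1$ and $k\ge0$.
\end{corollary}

\begin{proof}
If the condition holds, then $\x\x=\x u_i\x=\x$ in $M_w$. If it fails and $w$ ends in $\x$, then $\x$ and $\x\x$ are distinct normal words in Section 4. If $w$ does not end in $\x$, then $\x\x\ne\x$ by right cancellation.
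\end{proof}

\section{Representing cancellative commutative semigroups}

\begin{theorem}\label{comm}
A cancellative commutative semigroup can be represented by linear orders if and only if it has no nontrivial subgroup.
\end{theorem}

Theorem \ref{rep} suffices when the group of differences is torsion-free. To allow torsion we add a second layer to the construction. Fix a divisible abelian group $T$.

\begin{lemma}\label{D}
There are an order $D$ with no maximum, a surjective coloring $c:D\to T$, and orders $A_h$ for $h\in T$, with the following properties.
\begin{enumerate}
\item[1.] For each $h$ there is an isomorphism $(a,z)\mapsto az$ of $A_hD$ onto $D$ such that $c(az)=h+c(z)$.
\item[2.] Every isomorphism between nonempty initial segments of $D$ has a fixed point.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda=|T|+\aleph_0$, $\nu=\lambda^+$, and $L=\nu^*+\nu$. By Ulam's theorem, $\nu$ splits into $\lambda$ stationary sets. So we can color $L$ by $T$ with each color stationary in both halves. Since $T$ is divisible, there is a homomorphism $\mathbb Z^L\to T$ that sends the unit vector at each point to the color of that point.

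Consider only those sequences in $L$, of length at most $\lambda$, in which each point occurs finitely often. Let $c(r)$ be the image of the multiplicity vector of such a sequence $r$. Then $c(rr')=c(r)+c(r')$. Let $D$ consist of the sequences $z$ of length $\lambda$ such that each $h\in T$ equals $c(z\restriction\xi)$ for unboundedly many $\xi<\lambda$. Let $A_h$ consist of the sequences of length less than $\lambda$ that have color $h$ and no proper initial sequence of color $h$. Order these sets lexicographically. Every member of $D$ has exactly one initial sequence in $A_h$, so concatenation gives (1.).

Let $(h_\xi)_{\xi<\lambda}$ list each element of $T$ unboundedly often. Any sequence $r$ of length less than $\lambda$ extends to some $z\in D$: keep appending unused points so that $c(z\restriction(\xi+1))=h_\xi$. Thus the interval $D_r$ of extensions of $r$ is nonempty, and $D$ has no maximum. By (1.), $c$ is onto.

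For (2.), let $f$ be such an isomorphism. We build $z$ as in Lemma \ref{labels}. At stage $\xi$, with $r=z\restriction\xi$, the map $f$ sends a nonempty initial or final segment of $D_r$ onto a segment of $D_r$ of the same kind. Lemma \ref{club} or its mirror image gives a club of points $\ell$ in one half of $L$. For these $\ell$, both segments contain $D_{r\ell}$, and the same situation holds for $D_{r\ell}$. By stationarity we can take $z(\xi)$ to be an unused such point with $c(z\restriction(\xi+1))=h_\xi$. At a limit $\xi$, intersecting the earlier segments shows that $f$ maps $D_{z\restriction\xi}$ onto itself. At $\xi=\lambda$ we obtain $z\in D$ with $f(z)=z$.
\end{proof}

\begin{theorem}\label{phase}
If $M$ is a linear monoid, then the semigroup $(M\setminus\{1\})\times T$ can be represented by infinite linear orders.
\end{theorem}

\begin{proof}
We follow Section 5, with $\mu=|M|+|D|$. Fix $z_0\in D$ of color $0$.

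\emph{The points.} For $s\ne1$ and $h\in T$, a point of $X_{s,h}$ is a tuple $(y,\theta,d,a)$. Here $y:P(s)\to\kappa$ and $\theta:P(s)\to T$, the function $d$ assigns a member of $D$ to each height $(u,0)\in P(s)$, and $a\in A_{\theta(1,1)}$. We call $\theta$ the \emph{phase}. With the convention $\theta(s,1)=h$, we require
\begin{equation}\label{rule}
\theta(u,i)=\theta(u,i+1)\quad(i\ge1),\qquad \theta(u,0)=\theta(u,1)-c(d(u,0))
\end{equation}
at all heights in $P(s)$.

We also require regularity at each limit, in the following strengthened sense. A template $g$ now includes, besides $(t,\Delta,\beta)$, arbitrary functions $\theta_g$ and $d_g$ of the above kinds on all of $P(t)$. There are still at most $\kappa$ templates to encode. In Definition \ref{regular} we demand in addition that $\theta(\tau r)-\theta_g(r)$ be constant on $N$, and that $d(\tau(u,0))=d_g(u,0)$ whenever $(u,0),(u,1)\in N$.

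Lemma \ref{extend} holds for data $y,\theta,d$ given outside $\Delta$ and obeying \eqref{rule}. Indeed, put $d=z_0$ on $\Delta$, except that if $\Delta$ has a greatest element $(u,0)$, then $d(u,0)$ may be chosen freely. Let $\theta$ be constant on $\Delta$, with the value dictated by \eqref{rule} if $\Delta$ has a greatest element. Then use the resulting template. The proof of Lemma \ref{agree} now shows two more things on the neighborhood it produces. The phases differ by a constant, and the functions $d$ agree at the heights belonging to $\Gamma$.

\emph{The order.} Add $d(u,0)$ as a coordinate immediately before $y(u,0)$, and add $a$ as the last coordinate. Neither is long. Given distinct points, let $\Delta$ be the lower set generated by the heights at which $y$, $\theta$, or $d$ differ. If $\Delta$ is empty, the points differ only in $a$. If $\Delta$ has greatest element $p$, then by \eqref{rule} they differ in $d(p)$ or $y(p)$. If $\Delta$ is a limit, their $y$-germs differ there, since otherwise Lemma \ref{agree} would make all three functions agree on a final segment of $\Delta$.

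So first differences exist, and $X_{s,h}$ is a $\kappa$-system. It also follows that $\theta(p)$ is constant on each cone of height $p$. We call this value the phase of the cone.

\emph{Products.} Let $(y,\theta,d,a)\in X_{s,h}$ and $(y',\theta',d',a')\in X_{t,k}$. Join the functions as in Lemma \ref{product}, add $k$ to the phase on $P(s)t$, replace $d'(t,0)$ by $a\,d'(t,0)$, and take $a'$ as the last entry. If $j=\theta(1,1)$, the new phase at $(t,1)$ is $j+k$, and the color at $(t,0)$ has increased by $j$. So \eqref{rule} holds. Regularity is unaffected, since every limit has a neighborhood within $P(t)$ or within $P(s)t$.

Conversely, a point of $X_{st,h+k}$ determines $j$ through its phase at $(t,1)$. Its $D$-entry at $(t,0)$ then splits uniquely under $A_jD\cong D$. This splitting preserves order, so $X_{s,h}X_{t,k}\cong X_{st,h+k}$.

\emph{Non-isomorphism.} Let $f:X_{s,h}\to X_{t,k}$ be an isomorphism. Now call $C$ wrong if $C$ and $C^f$ differ in height or in phase. Lemma \ref{block} holds with the same proof. In its last assertion the phases also agree on the neighborhood, because they agree on $\Gamma$ and differ by a constant.

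The proof of Lemma \ref{step} shows that $C$ and $C^f$ have the same height $p$. We must also show that their phases $j,j'$ are equal.
\begin{itemize}
\item If $p=(u,0)$, then $\Gamma$ is a limit and its neighborhoods contain $p$. So $j=j'$.
\item If $p=(u,i)$ with $i\ge2$, the children of $C$ and $C^f$ are cones of phases $j$ and $j'$. So $j=j'$.
\item If $p=(u,1)$ with $u\ne1$, each child of $C$ is a $D$-indexed sum of cones of height $(u,0)$, and the cone indexed by $z$ has phase $j-c(z)$. The same holds for $C^f$ with $j'$. So $f$ induces an automorphism of $\kappa D$ that adds $j'-j$ to all colors.
\item If $p=(1,1)$, then $f$ gives $\kappa A_j\cong\kappa A_{j'}$. Multiplying on the right by $D$, we again get an automorphism of $\kappa D$ that adds $j'-j$ to all colors.
\end{itemize}
An automorphism of $\kappa D$ restricts to an isomorphism between nonempty initial segments of the first copy of $D$. So it has a fixed point, and $j=j'$ in the last two cases as well.

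The proof of Lemma \ref{nowrong} now applies. At its end we have $p_\xi=p'_\xi\in N$, and the phases agree on $N$, so again $C_\xi$ is not wrong. Thus there are no wrong cones.

Since $D$ has no maximum, $X_{s,h}$ is a $P(s)$-block and $X_{t,k}$ is a $P(t)$-block. By Lemma \ref{block}, $s=t$, and $f$ maps the cones of height $(s,0)$ onto cones of the same height and phase. It therefore induces an automorphism of $D$ that adds $k-h$ to all colors. By Lemma \ref{D}, $h=k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comm}]
Suppose $S$ is represented, and $g$ belongs to a subgroup of $S$. Since $g=g^{-1}g^2$, the order $X$ representing $g$ satisfies $X\cong AX^2$ for some $A$. By the Main Theorem $X\cong X^2$, so $g$ is the identity of the subgroup.

Conversely, suppose $S$ is cancellative and commutative with no nontrivial subgroup, and write it additively. Embed $S$ in a divisible abelian group $V\oplus T$, with $V$ torsion-free and $T$ torsion. No nonempty sum of elements of $S\setminus\{0\}$ lies in $T$. Otherwise a multiple of that sum would vanish, and one of its terms would generate a nontrivial subgroup contained in $S$.

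So the projection of $S\setminus\{0\}$ to $V$ generates a semigroup omitting $0$, and thus defines a translation-invariant partial order on $V$. Every such order on a torsion-free abelian group extends to a translation-invariant total order \cite[Chapter III]{Fuchs}. The nonnegative elements then form a linear monoid $M$, and $S\setminus\{0\}\subseteq(M\setminus\{0\})\times T$. Apply Theorem \ref{phase}, and represent $0$ by a point if $0\in S$.
\end{proof}

\section{Related Problems}

We have not characterized all the semigroups that can be represented by linear orders, and that question from \cite{Ervin} remains open. Our results suggest three narrower ones.

\begin{enumerate}
\item[1.] What are the consequences of a single equation $p=q$ when neither side is a letter? What are those of a system $\x_1=w_1,\dots,\x_n=w_n$?
\item[2.] Which commutative semigroups can be represented if cancellation is not assumed?
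\item[3.] What are the consequences of $\x=w$ for countable orders?
\end{enumerate}

The answer to Question 3 must differ from the Main Theorem. For countable $A$, the isomorphism $X\cong A^2X$ implies $X\cong AX$ \cite[Section 4]{Ervin}, whereas $a\x\ne\x$ in $M_{aa\x}$. So uncountable orders cannot be avoided in part (2).

\end{document}
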